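# Fully Dynamic Weighted Set Cover: Tight Bounds on Recourse

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic set cover algorithm maintains a cheap cover while elements are inserted and deleted. Its *recourse* is the number of sets it changes per update. The known low-recourse algorithms for weighted instances have ratio $O(\log n)$ or about $f$, where $n$ bounds the number of live elements and $f$ bounds their frequency. These ratios are regarded as the right ones because the static problem is computationally hard.

We show that recourse alone forces essentially the same ratios, with no complexity assumption.

- For fixed $f\ge2$ and $\varepsilon>0$, ratio $(1-\varepsilon)f$ requires **polynomial** recourse. In particular, this holds for $(2-\varepsilon)$-approximate weighted vertex cover.
- The best ratio attainable with recourse $r$ is $\Theta\big(1+\log n/\log(r\log n)\big)$.
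- The best amortized recourse attainable with constant ratio $\rho$ is $\Theta(n^{1/\lfloor\rho\rfloor})$.

The lower bounds hold for amortized recourse, against randomized algorithms that have unlimited time and know all updates in advance. The upper bound in the second item is deterministic, online and worst-case.

# Part I. Extended Abstract

## 1 Introduction

In weighted set cover, we are given a family of sets with positive costs and want a cheapest subfamily covering a given collection of elements. In the fully dynamic version, elements are inserted and deleted one at a time. Let $n$ bound the number of elements present at once, let $f$ bound the number of sets containing an element, and let $C$ bound the ratio of any two costs. Write $N:=\min\{n,C\}$. An algorithm is judged by three measures.

- *Approximation ratio:* the cost of its cover relative to the current optimum.
- *Recourse:* the number of sets it adds or removes per update.
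- *Update time:* the computation it spends per update.

A decade of work, including the worst-case algorithms of Bhattacharya, Cen and Panigrahi [BCP25], has aimed at the ratios $O(f)$ and $O(\log n)$. The reason is that polynomial-time static algorithms cannot do better, under standard assumptions [DGKR05, KR08, DS14].

That reason says nothing about recourse. For unit costs, recourse is in fact no obstacle: recomputing an optimal cover every $\varepsilon\cdot\mathrm{OPT}$ updates gives ratio $1+O(\varepsilon)$ with amortized recourse $O(1/\varepsilon)$. The algorithms of [BCP25] are for unit costs, and their authors ask what happens with weights. Two basic questions arise if we ignore running time altogether.

- **Q1:** Can a weighted cover with ratio below $f$ be maintained with small recourse?
- **Q2:** Can a weighted cover with ratio far below $\log n$, say a constant, be maintained with small recourse?

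We answer both in the negative. The lower bounds below apply to randomized, computationally unbounded, offline algorithms.

**Theorem 1.1.** *Let $f\ge2$, $\varepsilon\in(0,1)$ and $k=\lceil512f/\varepsilon^4\rceil$. Every $(1-\varepsilon)f$-approximation algorithm for instances of frequency $f$ has amortized recourse at least $N^{1/k}/\Gamma$, where $\Gamma=2^{O(f^2\varepsilon^{-5}\log f)}$.*

**Theorem 1.2.** *Let $N\ge4$ and $r\ge13$. With no restriction on frequency, the best approximation ratio attainable with recourse $r$ is*
$$\Theta\left(1+\frac{\log N}{\log(r\log N)}\right).$$
*The lower bound holds for amortized recourse. The upper bound is attained by a deterministic online algorithm with worst-case recourse $r$.*

**Theorem 1.3.** *For every constant $\rho\ge1$, the best amortized recourse of a $\rho$-approximation algorithm for arbitrary costs is $\Theta(n^{1/\lfloor\rho\rfloor})$.*

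These theorems have the following consequences.

1. **The ratio $f$ is a sharp threshold.** Ratio $(1+\varepsilon)f$ is attainable with amortized recourse $O(f\log(Cn)/\varepsilon^2)$ [BHN19]. For fixed $\varepsilon$, ratio $(1-\varepsilon)f$ needs recourse $N^{\Omega(1/f)}$ whenever $f\le(\log N)^{0.33}$ and $N$ is large. For $f=2$, our instances are simple vertex-weighted graphs under edge updates.
2. **Constant and polylogarithmic recourse give the same ratio,** namely $\Theta(\log N/\log\log N)$. So the known $O(\log n)$-approximations are within a factor $O(\log\log n)$ of what unlimited computation allows.
3. **Update time.** An algorithm that writes out the changes to its cover spends at least its recourse in time. For such algorithms, our bounds are unconditional polynomial lower bounds on update time.

Our two algorithms call an exact static solver and take exponential time. Their purpose is to show that the lower bounds are tight.

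### 1.1 Prior Work

**Low Frequency Regime.** Gupta, Krishnaswamy, Kumar and Panigrahi [GKKP17] obtained ratio $O(f)$ with constant amortized recourse. Bhattacharya, Henzinger and Nanongkai [BHN19] reached ratio $(1+\varepsilon)f$ deterministically, and [SUZ24] achieved this ratio with worst-case update time. Worst-case recourse together with fast updates was obtained in [BCP25] for unit costs.

Solomon and Uzrad [SU25] gave a general transformation from ratio $\alpha$ to ratio $(2+\varepsilon)\alpha$ with worst-case recourse $O(\alpha C/\varepsilon)$. By Theorem 1.2, any transformation that loses only a constant factor in the ratio must have recourse polynomial in $C$.

**High Frequency Regime.** Ratio $O(\log n)$ with constant amortized recourse is due to [GKKP17], who also obtained constant worst-case recourse in exponential time. The ratio was sharpened to $(1+\varepsilon)\ln n$ in [SU23, SUZ24]. Two preprints of December 2026 give efficient weighted algorithms with worst-case recourse [W26a, W26b]. The second attains ratio $O(\log n)$, recourse $O(1)$ and update time $O(f\log n)$.

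| Ratio | Recourse | Type | Paper |
|---|---|---|---|
| $O(f)$ | $O(1)$ amortized | upper bound | [GKKP17] |
| $(1+\varepsilon)f$ | $O(f\log(Cn)/\varepsilon^2)$ amortized | upper bound | [BHN19] |
| $(1-\varepsilon)f$ | $N^{\Omega(\varepsilon^4/f)}$ amortized, for fixed $f,\varepsilon$ | lower bound | **this paper** |
| $O(\log n)$ | $O(1)$ worst-case | upper bound | [GKKP17, W26b] |
| $O(\log N/\log\log N)$ | $O(1)$ worst-case | upper bound | **this paper** |
| $\Omega(\log N/\log\log N)$ | $\operatorname{polylog}N$ amortized | lower bound | **this paper** |
| constant $\rho$ | $\Theta(n^{1/\lfloor\rho\rfloor})$ amortized | both | **this paper** |

**Lower Bounds.** Online lower bounds such as [AAABN09] apply when sets can never be removed. The lower bound of [AAGPS19] is conditional and concerns update time. We are not aware of an earlier unconditional, super-constant lower bound on the ratio for algorithms with polylogarithmic recourse.

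**Origins of the Techniques.** Nested choices are the standard device of online lower bounds [AAABN09], and geometrically separated time scales go back to [FS89]. The instance in Part III is modelled on the dictatorship gadgets and multilayered constructions of static hardness proofs [DGKR05, KR08]. It is analyzed by an entropy-increment argument of a standard kind. Section 6.1 uses gradual replacement of one cover by another, as in [SU25, BCP25]. Section 6.3 uses the rebuilding schedule of [BS80] with outliers, as is done in dynamic clustering [BCLP23].

### 1.2 Organization of the Rest of the Paper

Section 2 fixes the model. Section 3 explains the ideas and proves the lemma shared by all our lower bounds, and Section 4 lists open problems. Part II proves Theorems 1.2 and 1.3. Part III proves Theorem 1.1.

## 2 Preliminaries

**The Fully Dynamic Set Cover Problem.** We are given a universe, a family $\mathcal S$ of subsets, and costs $c:\mathcal S\to\mathbb R_{>0}$. The set $L(t)$ of *live* elements starts empty and changes by one element per time-step. After step $t$, the algorithm outputs a cover $X(t)\subseteq\mathcal S$ of $L(t)$, with $X(0)=\emptyset$. We write $\mathrm{OPT}(L)$ for the minimum cost of a cover of $L$.

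The algorithm has *ratio* $\rho$ if $c(X(t))\le\rho\cdot\mathrm{OPT}(L(t))$ for all $t$. The recourse of step $t$ is $|X(t)\,\triangle\,X(t-1)|$. The *worst-case* recourse is $r$ if every step has recourse at most $r$. The *amortized* recourse is $r$ if, for all $t$, the first $t$ steps have total recourse at most $rt$.

We may assume $r\ge1$, since repeatedly inserting and deleting one element forces this. In the lower bounds, the algorithm may know the whole sequence. It must always output a cover, but its cost and recourse bounds need only hold in expectation.

**Words.** Fix integers $k\ge1$ and $q\ge2$, and let $[q]=\{1,\dots,q\}$. A *word* is a string over $[q]$ of length at most $k$, and a *leaf* is a word of length $k$. We write $u\preceq\ell$ if $u$ is a prefix of $\ell$, and $\ell_j$ for the $j$-th letter of $\ell$. The symbol $\log$ denotes the base-2 logarithm.

## 3 Technical Overview

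### 3.1 Why Weights Matter

With weights, one update can change which expensive set is best. That change can in turn alter which of many cheap sets are needed. An algorithm with small recourse can swap the expensive set at once, but not the cheap ones.

The natural defence is to buy the cheap sets in advance. We defeat it by offering $q$ *slices* of cheap sets, of which the optimum needs only one. The adversary cycles through the slices faster than the algorithm can buy and discard them. The algorithm must then either pay for all slices or keep an obsolete expensive set.

Repeating this at $k$ time scales makes the loss accumulate. The next lemma removes time from the argument.

### 3.2 A Reduction to Blind Covers

**Definition 3.1.** Let $\kappa\ge1$, and let $b$ be a positive multiple of $q$. A *layered instance* is a set system with the following additional structure.

- There are disjoint subfamilies $\mathcal P_1,\dots,\mathcal P_k\subseteq\mathcal S$, called *layers*. Every set in $\mathcal P_j$ costs at most $1/(qb^{k+1-j})$. Some sets may lie in no layer.
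- There are disjoint, possibly empty, *batches* of elements $E_u$, one for each word $u$, with $|E_u|\le\kappa b^{k-|u|}$.

For a leaf $\ell$, let $L_\ell:=\bigcup_{u\preceq\ell}E_u$.

**Definition 3.2.** A *blind cover* is a random pair $(\ell,Y)$, where $\ell$ is a leaf and $Y$ covers $L_\ell$, such that for every $j$ the letter $\ell_j$ is uniform on $[q]$ and independent of $Y_j:=Y\cap\mathcal P_j$.

**Lemma 3.3.** *Suppose that a layered instance has $\mathrm{OPT}(L_\ell)\le V$ for every leaf $\ell$, and that every blind cover has $\mathbb E[c(Y)]\ge A$. Then there is an update sequence, with at most $2\kappa b^k$ live elements, on which every algorithm with ratio $\rho$ and amortized recourse $r$ satisfies*
$$\rho V\ \ge\ A-\frac{2(k+1)\kappa r}{b}.$$

*Proof.* The sequence is generated by calling the following procedure on the empty word.

> **Visit**$(u)$
> 1. Insert the elements of $E_u$.
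> 2. If $u$ is a leaf, declare a *checkpoint*. Otherwise perform $b/q$ *rounds*, each consisting of Visit$(u1)$, …, Visit$(uq)$.
> 3. Delete the elements of $E_u$.

At most $\sum_{j=0}^k\kappa b^{k-j}\le2\kappa b^k$ elements are live at once. There are $b^j$ calls on words of length $j$, so there are at most $2(k+1)\kappa b^k$ updates. At a checkpoint for leaf $\ell$, the live set is $L_\ell$.

Call a round a *$j$-round* if it is performed by a call on a word of length $j-1$. There are $b^j/q$ of these. They are disjoint in time and split the checkpoints into groups of equal size.

Run the algorithm, and independently choose a uniformly random checkpoint. Let $\ell$ be its leaf, and let $X$ be the algorithm's cover there. Obtain $Y$ from $X$ by adding, for each $j$, every set of $\mathcal P_j$ that the algorithm holds at some checkpoint of the current $j$-round.

The family $Y\supseteq X$ covers $L_\ell$. The algorithm's coins and the current $j$-round determine $Y_j$. Conditioned on these, $\ell_j$ is uniform, because the $q$ calls in a round contain equally many checkpoints. So $(\ell,Y)$ is blind, and $\mathbb E[c(Y)]\ge A$.

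Let $R_j$ be the expected total number of additions and removals of sets of $\mathcal P_j$. A set in $Y_j\setminus X$ was added or removed between two checkpoints of the current $j$-round. This round is uniform among the $b^j/q$ possibilities, so
$$\mathbb E[c(Y\setminus X)]\le\sum_{j=1}^k\frac{R_j}{b^j/q}\cdot\frac1{qb^{k+1-j}}=\frac{\sum_jR_j}{b^{k+1}}\le\frac{2(k+1)\kappa r}{b}.$$
Finally, $\mathbb E[c(X)]\le\rho V$, and the lemma follows. ∎

### 3.3 The Two Hard Instances

In the high frequency instance, there is one expensive set for each leaf. The set for $\ell$ covers everything live except one cheap slice per layer. A blind cover cannot predict these slices, so it pays one extra unit for each layer.

That instance has large frequency. To reach frequency $f$, we replace each expensive set by a $1/f$ fraction of a large space of sets. Each layer acts as the cheap side for later layers and as the expensive side for earlier ones. Whatever a blind cover omits from one layer constrains all later layers, and these constraints draw on a bounded supply of entropy. The cover must therefore buy almost everything, while the optimum buys about a $1/f$ fraction.

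### 3.4 The Matching Algorithm

We group elements by the cost of their cheapest set. Within a group, we round low costs up, so that the group behaves like a unit-cost instance. Rounding inflates a set by a factor of at most $\beta$, and each set of the optimum is inflated in at most one group that uses it. So $\beta$ is *added* to the ratio, while the number of groups falls by a factor $\log\beta$. This gives ratio $O(\log N/\log\log N)$ with constant recourse.

## 4 Closing Remarks

Three questions remain open.

- Theorem 1.1 is informative for $f$ up to roughly $(\log N)^{1/3}$, and Theorem 1.2 places no bound on $f$. We do not determine the optimal ratio for the frequencies in between.
- Theorem 1.3 gives the exact exponent for amortized recourse. For worst-case recourse, we determine the ratio only up to a constant factor.
- Our graphs for $f=2$ are not bipartite. The threshold for weighted bipartite vertex cover may be below 2.

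# Part II. The High Frequency Regime

## 5 The Lower Bound

### 5.1 The Instance

Fix $k\ge1$, $q\ge2$ and a positive multiple $b$ of $q$.

**Sets.** For each leaf $\ell$, there is a set $S_\ell$ of cost 1, which lies in no layer. Layer $\mathcal P_j$ consists of sets $P(j,i,z)$ for $i\in[q]$ and $z\in[b^{k+1-j}]$, each of cost $1/(qb^{k+1-j})$. The sets with given $j$ and $i$ form the *slice* $(j,i)$, whose total cost is $1/q$.

**Elements.** Let $u$ be a word of length $j-1<k$. The batch $E_u$ has one element $e(u,i,z)$ for each $i\in[q]$ and $z\in[b^{k+1-j}]$. This element belongs to exactly the following sets:

- the set $P(j,i,z)$;
- every set $S_\ell$ with $u\preceq\ell$ and $\ell_j\ne i$.

For a leaf $\ell$, the batch $E_\ell$ is a single element that belongs only to $S_\ell$.

This is a layered instance with $\kappa=q$. The ratio of its largest and smallest costs is $qb^k$.

### 5.2 Analysis

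**Lemma 5.1.** *Every leaf $\ell$ has $\mathrm{OPT}(L_\ell)\le1+k/q$.*

*Proof.* The set $S_\ell$ covers all of $L_\ell$ except the elements $e(u,\ell_j,z)$ with $|u|=j-1$. The slices $(j,\ell_j)$, for $j\in[k]$, cover these. ∎

**Lemma 5.2.** *Every blind cover has $\mathbb E[c(Y)]\ge k+1$.*

*Proof.* The cover $Y$ contains $S_\ell$. Fix $j$, and suppose that $Y$ omits some set $P(j,\ell_j,z)$. To cover $e(\ell_1\cdots\ell_{j-1},\ell_j,z)$, it must contain a set $S_{\ell'}$ such that $\ell'$ first differs from $\ell$ at position $j$. Different values of $j$ require different sets.

The family $Y_j$ contains at most $q\cdot c(Y_j)$ complete slices. By blindness, it contains the slice $(j,\ell_j)$ with probability at most $\mathbb E[c(Y_j)]$. Hence
$$\mathbb E[c(Y)]\ge1+\sum_{j=1}^k\big(1-\mathbb E[c(Y_j)]\big)+\sum_{j=1}^k\mathbb E[c(Y_j)]=k+1.\qquad∎$$

By Lemma 3.3, whenever $2qb^k\le N$, every algorithm satisfies
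$$\rho\ \ge\ (k+1)\cdot\frac{1-2qr/b}{1+k/q}.\tag{1}$$

**Proof of the lower bound in Theorem 1.2.** Round $r$ up to an integer. If $N<32r$, the claimed bound is $O(1)$, and $\rho\ge1$ suffices.

Otherwise, let $k\ge1$ be the largest integer with $4k(8kr)^k\le N$. With $q=2k$ and $b=8kr$, inequality (1) gives $\rho\ge(k+1)/3$. We have $k\le\log N$, and maximality gives $N<(32(k+1)r)^{k+1}$. So $k+1=\Omega(\log N/\log(r\log N))$. ∎

**Proof of the lower bound in Theorem 1.3.** Let $k=\lfloor\rho\rfloor$. Choose a constant $q\ge2$ such that
$$\gamma:=1-\frac{\rho(1+k/q)}{k+1}>0.$$
For large $n$, let $b$ be the largest multiple of $q$ with $2qb^k\le n$. Then (1) gives $r\ge\gamma b/(2q)=\Omega(n^{1/k})$. ∎

## 6 The Matching Algorithms

### 6.1 Balanced Instances

**Lemma 6.1.** *Let $s\ge1$ be an integer. Suppose that every set costs at least 1 and every element belongs to a set of cost at most $s$. Then there is a deterministic online algorithm with ratio 13 and worst-case recourse $13s$.*

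*Proof.* Let $v(t)=\mathrm{OPT}(L(t))$, so that $|v(t)-v(t-1)|\le s$. Whenever an element is inserted, the algorithm adds a cheapest set containing it. We call this set a *patch*.

Time is divided into phases. Suppose that a phase begins at step $t_0$, just after the update and its patch. Let $X_0$ be the cover at this moment, let $v=v(t_0)$, and let $Y$ be an optimal cover of $L(t_0)$. The phase consists of the steps $t_0,\dots,t_0+h-1$, where $h=1+\lfloor v/(2s)\rfloor$.

Let $Z$ be the family of patches for the insertions so far in the phase, excluding step $t_0$. During the phase, the algorithm first adds the sets of $Y$, and then removes the sets of $X_0$ that are not in $Y\cup Z$. It performs up to $12s$ of these operations per step. Throughout the phase,
$$v(t)\ge v/2\qquad\text{and}\qquad c(Z)\le v/2.$$

**Feasibility.** The output contains $X_0\cup Z$ until all of $Y$ has been added, and it contains $Y\cup Z$ afterwards. Both families are covers.

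**Recourse.** We show by induction that every phase completes its operations, and so ends with the cover $Y\cup Z$. This cover costs at most $3v/2$, which is at most three times the optimum at the last step of the phase.

Applying this to the previous phase, if there is one, and counting the patch at step $t_0$, we get
$$c(X_0)\le3(v+s)+s=3v+4s.$$
Since every set costs at least 1, the phase needs at most $|Y|+|X_0|\le4v+4s\le12sh$ operations. So it completes. Including the patch, each step has recourse at most $12s+1\le13s$.

**Approximation Factor.** If $h=1$, the output is $Y$, which is optimal. Otherwise $v\ge2s$, and the output costs at most
$$c(X_0)+c(Y)+c(Z)\le5v+v+v/2\le13\,v(t).\qquad∎$$

### 6.2 General Costs

**Lemma 6.2.** *Let $s\ge1$ be an integer, let $\beta\ge1$, and suppose that $\lambda:=\beta s>1$. There is a deterministic online algorithm with worst-case recourse $13s$ and ratio $13(\beta+3+\log_\lambda N)$.*

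*Proof.* Put an element in *class* $i\in\mathbb Z$ if its cheapest set has cost in $[\lambda^i,\lambda^{i+1})$. For class $i$, use the modified costs
$$c_i(S):=\max\{c(S),\,\beta\lambda^i\}.$$
In units of $\beta\lambda^i$, every set has modified cost at least 1, and every element of the class belongs to a set of modified cost at most $s$. Run Lemma 6.1 separately on each class, and output the union of the covers.

**Recourse.** An update affects only one class, so the recourse is at most $13s$.

**Approximation Factor.** Fix a time-step with at least one live element. Let $X^*$ be an optimal cover, of cost $\mathrm{OPT}$. Let $v_i$ be the optimum for the live elements of class $i$ under the costs $c_i$. The output costs at most $13\sum_iv_i$.

Call class $i$ *small* if $\lambda^{i+1}\le\mathrm{OPT}/n$. Covering each element separately shows that the small classes contribute at most $\mathrm{OPT}$ to $\sum_iv_i$.

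A nonempty class has $\lambda^i\le\mathrm{OPT}$, so at most $2+\log_\lambda n$ nonempty classes are not small. There are also at most $2+\log_\lambda C$ nonempty classes in total. Hence at most $2+\log_\lambda N$ classes remain to be counted.

Every set containing an element of class $i$ costs at least $\lambda^i$. Using these sets from $X^*$ gives
$$v_i\le\mathrm{OPT}+\beta\cdot c\big(\{S\in X^*:\lambda^i\le c(S)<\beta\lambda^i\}\big).$$
The ranges $[\lambda^i,\beta\lambda^i)$ are disjoint because $\beta\le\lambda$. Summing over the classes, we obtain $\sum_iv_i\le(3+\log_\lambda N+\beta)\,\mathrm{OPT}$. ∎

**Proof of the upper bound in Theorem 1.2.** Let $s=\lfloor r/13\rfloor$.

If $s\le\log N$, take $\beta=\sqrt{\log N}$. The ratio is $O(\log N/\log\log N)$, which is the claimed bound in this range.

If $s>\log N$, take $\beta=1$. Then $\log s=\Omega(\log(r\log N))$, and the claimed bound again follows. ∎

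### 6.3 The Exact Exponent for Constant Ratios

**Lemma 6.3.** *For every integer $k\ge1$, there is a deterministic online algorithm with ratio $k$ and amortized recourse $4k\lceil n^{1/k}\rceil$.*

*Proof.* Let $b=\lceil n^{1/k}\rceil$ and $\tau_j=b^{k-j}$. The output is $X_1\cup\dots\cup X_k$, where all $X_j$ are initially empty.

After update $t$, consider $j=1,\dots,k$ in order, and rebuild $X_j$ if $\tau_j$ divides $t$. To rebuild, let $W_j$ be the set of live elements not covered by $X_1\cup\dots\cup X_{j-1}$. Let $X_j$ be a cheapest family that covers all but at most $\tau_j-1$ elements of $W_j$.

**Feasibility.** Since $\tau_k=1$, the family $X_k$ is rebuilt at every step and covers all remaining elements.

**Approximation Factor.** At any time $t$, at most $\tau_j-1$ elements have been deleted since $X_j$ was last rebuilt. So an optimal cover of $L(t)$ was a candidate at that rebuild, and $c(X_j)\le\mathrm{OPT}(L(t))$. The ratio is therefore at most $k$.

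**Recourse.** We have $|W_1|\le n\le b\tau_1$. Let $j>1$. Fewer than $\tau_{j-1}$ live elements were left uncovered by $X_1\cup\dots\cup X_{j-1}$ when $X_{j-1}$ was last rebuilt. These families have not changed since then, and fewer than $\tau_{j-1}$ elements have been inserted. Hence $|W_j|\le2b\tau_j$.

Costs are positive, so $|X_j|\le|W_j|$. In $t$ steps, the algorithm therefore adds at most $\sum_j(t/\tau_j)\cdot2b\tau_j=2kbt$ sets. It removes no more sets than it adds. ∎

Taking $k=\lfloor\rho\rfloor$ completes the proof of Theorem 1.3.

# Part III. The Low Frequency Regime

## 7 The Hard Instance of Frequency $f$

Fix $f\ge2$, $k\ge1$, $q\ge2$ and a positive multiple $b$ of $q$. Let $\Omega:=\mathbb Z_f^{[k]\times[q]}$ be the additive group of $k\times q$ matrices modulo $f$. For a leaf $\ell$, define the homomorphism
$$\chi_\ell(x):=\sum_{j=1}^kx_{j,\ell_j}\in\mathbb Z_f.$$

Let $v_{j,i}\in\Omega$ have entry 1 at every position $(j,i')$ with $i'\ne i$, and entry 0 elsewhere. Then $\chi_\ell(v_{j,i})$ equals 0 if $\ell_j=i$, and equals 1 otherwise.

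For a word $u$, let $H_u$ be the subgroup generated by $v_{1,u_1},\dots,v_{|u|,u_{|u|}}$. The generators are nonzero 0/1 matrices supported on different rows, so $|H_u|=f^{|u|}$. If $u\preceq\ell$, then $\chi_\ell$ vanishes on $H_u$.

**Sets.** Layer $\mathcal P_j$ consists of the sets
$$P(j,z,i,x),\qquad z\in[b]^{k+1-j},\quad i\in[q],\quad x\in\Omega.$$
They have equal costs, which sum to 1. There are no other sets. For a string $z$ of length at least $k+1-j$, write $z^{(j)}$ for its prefix of length $k+1-j$.

**Elements.** The batches of leaves are empty. Let $u$ be a word of length $j-1<k$. The batch $E_u$ has one element for each choice of

- a string $z\in[b]^{k+1-j}$, letters $i,i'\in[q]$, and a layer $j'>j$;
- a point $x^0\in\Omega$, and points $x^a\in x^0+a\,v_{j,i}+H_u$ for $a=1,\dots,f-1$.

This element belongs to exactly the following $f$ sets:
$$P(j,z,i,x^0)\qquad\text{and}\qquad P(j',z^{(j')},i',x^a),\quad a=1,\dots,f-1.$$

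This is a layered instance with $\kappa:=kq^2f^{k(q+f)}$. Its cost ratio is $b^{k-1}$.

For $f=2$, the two sets containing an element determine $j$ and all the choices above. Only one batch per value of $j$ is live at a time. So the live elements always form a simple graph.

## 8 Analysis of the Hard Instance

### 8.1 The Optimum

**Lemma 8.1.** *Every leaf $\ell$ has $\mathrm{OPT}(L_\ell)\le k(1/f+1/q)$.*

*Proof.* Take every set $P(j,z,i,x)$ with $i=\ell_j$ or $\chi_\ell(x)=0$. This costs at most $1/q+1/f$ per layer.

Consider an element of $E_u$ with $u\preceq\ell$ and $|u|=j-1$. If its letter $i$ equals $\ell_j$, then its first set is taken. Otherwise $\chi_\ell(x^a)=\chi_\ell(x^0)+a$ for all $a\in\{0,\dots,f-1\}$. One of these values is 0, so one of its sets is taken. ∎

### 8.2 Conflicts Between Layers

Fix a leaf $\ell$, a cover $Y$ of $L_\ell$, and a string $z\in[b]^k$. Let $G_j(i,x)=1$ if $P(j,z^{(j)},i,x)\notin Y$, and let $G_j(i,x)=0$ otherwise. Define
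$$g_j(x):=G_j(\ell_j,x),\qquad\bar g_j(x):=\frac1q\sum_{i\in[q]}G_j(i,x).$$

**Lemma 8.2.** *For every $j'\in[k]$ and uniformly random $x\in\Omega$,*
$$\sum_{j<j'}\mathbb E_x\big[g_j(x)\,\bar g_{j'}(x)\big]\le f/2.$$

*Proof.* Fix $i'\in[q]$, and let $F(x):=G_{j'}(i',x)$. It suffices to prove the inequality with $F$ in place of $\bar g_{j'}$, and then average over $i'$.

Write $v_j:=v_{j,\ell_j}$ and $H_j:=H_{\ell_1\cdots\ell_j}$, with $H_0=\{0\}$. Let $F_j(x)$ be the average of $F$ over the coset $x+H_j$. Then $F_0=F$, and
$$F_j(x)=\frac1f\sum_{a\in\mathbb Z_f}F_{j-1}(x+av_j).\tag{2}$$
Let $D_j$ be the set of points $x$ for which at least one term of (2) is zero. It is a union of cosets of $H_j$.

Let $j<j'$. We claim that $g_j(x)=1$ implies $x\in D_j$. If $x\notin D_j$, then for each $a=1,\dots,f-1$ there is a point $x^a\in x+av_j+H_{j-1}$ with $F(x^a)=1$. Together with $x^0=x$, the string $z^{(j)}$, the letters $\ell_j,i'$ and the layer $j'$, these points define an element of $E_{\ell_1\cdots\ell_{j-1}}$. If also $g_j(x)=1$, then $Y$ contains none of this element's sets, which is a contradiction. Therefore
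$$\mathbb E[g_jF]\le\mathbb E[\mathbf 1_{D_j}F]=\mathbb E[\mathbf 1_{D_j}F_j].\tag{3}$$

Let $\phi(t):=t\ln t$, with $\phi(0)=0$. This function is convex. By (2) and Jensen's inequality, the average of $\phi(F_{j-1}(x+av_j))$ over $a$ is at least $\phi(F_j(x))$.

If $x\in D_j$, one term is zero, and we can apply Jensen's inequality to the other $f-1$ terms. The average is then at least
$$\frac{f-1}f\,\phi\Big(\frac f{f-1}F_j(x)\Big)=\phi(F_j(x))+F_j(x)\ln\frac f{f-1}\ \ge\ \phi(F_j(x))+\frac{F_j(x)}f.$$
Taking expectations over $x$ and using (3), we get
$$\mathbb E[\phi(F_{j-1})]-\mathbb E[\phi(F_j)]\ge\frac1f\,\mathbb E[g_jF].$$

Now sum over $j<j'$. The left side telescopes. It is at most $1/2$, because $\phi(F_0)=0$ and $\phi\ge-1/2$ on $[0,1]$. ∎

### 8.3 The Cost of a Blind Cover

**Lemma 8.3.** *Every blind cover has $\mathbb E[c(Y)]\ge k\big(1-(2f/k)^{1/4}\big)$.*

*Proof.* Choose $z\in[b]^k$ and $x\in\Omega$ uniformly, independently of each other and of $(\ell,Y)$. All expectations below are over $(\ell,Y,z,x)$.

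Let $w_j:=g_j(x)\,\bar g_j(x)\in[0,1]$. For $j<j'$ we have $w_jw_{j'}\le g_j(x)\,\bar g_{j'}(x)$. So Lemma 8.2 gives
$$\mathbb E\Big[\Big(\sum_jw_j\Big)^2\Big]\le k+2k\cdot\frac f2\le2kf.$$

The values $G_j(\cdot,x)$ are determined by $(Y_j,z,x)$. By blindness, $\ell_j$ is uniform and independent of this triple. Hence $\mathbb E[w_j]=\mathbb E[\bar g_j(x)^2]$.

Put $\mu:=\frac1k\sum_j\mathbb E[\bar g_j(x)]$. Two applications of the Cauchy–Schwarz inequality give
$$\mu^2\le\frac1k\sum_j\mathbb E[\bar g_j(x)^2]=\frac1k\,\mathbb E\Big[\sum_jw_j\Big]\le\sqrt{2f/k}.$$

Finally, $\mathbb E[\bar g_j(x)]$ is the expected fraction of layer $j$ that $Y$ omits, and each layer costs 1. Thus $\mathbb E[c(Y)]=k(1-\mu)$. ∎

### 8.4 Proof of Theorem 1.1

Set
$$\gamma:=\frac\varepsilon4,\qquad k=\Big\lceil\frac{2f}{\gamma^4}\Big\rceil,\qquad q:=\Big\lceil\frac f\gamma\Big\rceil,\qquad\Gamma:=\frac{10q\kappa^2}\gamma.$$
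This is the value of $k$ in the theorem, and $\log\Gamma=O(kq\log f)=O(f^2\varepsilon^{-5}\log f)$.

Suppose that an algorithm has ratio $\rho$ and amortized recourse $r$, where $1\le r<N^{1/k}/\Gamma$. Take $b:=q\lceil4\kappa r/\gamma\rceil$. Then
$$2\kappa b^k\le(2\kappa b)^k\le(\Gamma r)^k<N.$$
So the sequence of Lemma 3.3, applied to the instance of Section 7, respects the bounds $n$ and $C$.

Our choice of $b$ gives $2(k+1)\kappa r/b\le\gamma k$. Combining Lemmas 3.3, 8.1 and 8.3, we obtain
$$\rho\cdot\frac{k(1+\gamma)}f\ \ge\ k(1-\gamma)-\gamma k.$$
Hence $\rho\ge\frac{1-2\gamma}{1+\gamma}f\ge(1-3\gamma)f>(1-\varepsilon)f$. ∎
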